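# The exact upper tail for the new eigenvalues of a random lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry and Griffiths proved that the new eigenvalues of a random $n$-lift of a $d$-regular graph have modulus at most $430656\sqrt d$ with probability at least $1-n^{-2\sqrt d}$. The optimal threshold is now known to be the spectral radius $\rho$ of the universal cover, but the optimal probability was known only for special base graphs. We determine it for every base graph. At all but countably many thresholds above $\rho$, we find both the power of $n$ and the leading constant. We also prove a non-asymptotic bound with the optimal power of $n$ that is linear in the size of the base graph. Finally, we show that outliers come from bounded subgraphs with no loss of constant, and we settle a question of Addario-Berry and Griffiths.

## 1. Introduction

Let $H$ be a finite connected graph with $h$ vertices, at least one edge, and all degrees at most $\Delta$. Multiple edges and loops are allowed, and a loop adds 2 to the degree. Orient the edges and choose independent uniform permutations $\sigma_e\in S_n$, where $n\ge2$. The *random $n$-lift* $G$ has vertex set $V(H)\times[n]$ and an edge from $(u,i)$ to $(v,\sigma_e(i))$ for each $e=uv$ and each $i$.

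The *new* eigenvalues are those of the adjacency operator $A_G$ on the functions that sum to zero on each fibre. Let $\lambda^*=\lambda^*(G)$ be their largest modulus. Let $\rho$ be the norm of the adjacency operator of the universal cover of $H$, so $\rho=2\sqrt{d-1}$ if $H$ is $d$-regular. For a finite graph $F$, let $\lambda(F)$ be its largest eigenvalue.

### 1.1 Previous results

For $d$-regular $H$ and large $n$, Addario-Berry and Griffiths [AG] proved
$$\mathbb P(\lambda^*>430656\sqrt d)\le n^{-2\sqrt d}.$$
They also showed that, with probability at least $1-n^{-hd}$, some subgraph $F\subseteq G$ on at most $hd$ vertices satisfies $\lambda^*\le1189248\,\lambda(F)$. Puder [P] greatly lowered the threshold. The best results known to me are the following.

- **Threshold.** With probability tending to one, $\lambda^*\le\rho+\varepsilon$. This is due to Friedman–Kohler [FK] and Bordenave [B] for regular $H$, and to Bordenave–Collins [BC] for all $H$.
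- **Probability and rate for general $H$.** Chen, Garza-Vargas, Tropp and van Handel [CGTV] bound the failure probability by $O(1/n)$. Chen, Garza-Vargas and van Handel [CGV] allow $\varepsilon=n^{-1/6+o(1)}$, with probability tending to one.
- **One-vertex $H$.** For a bouquet of loops, the "staircase theorem" of [CGTV] gives the tail probability up to constant factors, extending Friedman [F].
- **Regular Ramanujan $H$.** Friedman and Kohler [FK] determine $\mathbb P(\lambda^*>\rho+\varepsilon)$ up to constant factors for small $\varepsilon$. They show that, up to any prescribed polynomially small probability, outliers require one of finitely many subgraphs ("tangles"). For other regular $H$, both statements follow from their conjecture that the "algebraic power" of the model is infinite.

Huang and Xu [HX] recently proved a local law for lifts conditioned to be locally tree-like. That conditioning excludes the subgraphs responsible for the tails studied here.

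### 1.2 New results

An *$H$-graph* is a finite connected graph $K$ with a locally injective map to $H$. Its *rank* is $|E(K)|-|V(K)|+1$, and it is a *core* if all its degrees are at least 2. Isomorphisms and automorphisms must commute with the map to $H$.

There is a unique way to attach trees to $K$ so as to obtain a cover $\widehat K$ of $H$. Put
$$\rho(K)=\|A_{\widehat K}\|,\qquad \rho_k=\sup\{\rho(K):\operatorname{rank}K\le k\}.$$
Then $\rho=\rho_0=\rho_1\le\rho_2\le\cdots$, and $\rho_k=\lambda(H)$ for $k\ge\operatorname{rank}H$ (see §2). The intervals $(\rho_k,\rho_{k+1})$ with $k\ge1$ therefore cover all but finitely many points of $(\rho,\lambda(H))$.

**Theorem 1 (uniform bound).** There is an absolute constant $C$ such that for every $H$, all $n\ge2$ and $k\ge1$, and all $0<\varepsilon\le\Delta$,
$$\mathbb P(\lambda^*\ge\rho_k+\varepsilon)\le\frac{h}{n^{k}}\,(CL\log L)^{3k+3},\qquad L=\frac{2k\Delta}{\varepsilon}.$$

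**Theorem 2 (exact tail).** Fix $H$, $k\ge1$ and $x\in(\rho_k,\rho_{k+1})$. The set $\mathcal K(x)$ of isomorphism classes of cores $K$ of rank $k+1$ with $\rho(K)\ge x$ is finite and nonempty, and $\mathbb P(\lambda^*\ge x)=\Theta(n^{-k})$. If no such core has $\rho(K)=x$, then
$$\mathbb P(\lambda^*\ge x)=\frac{c(x)}{n^{k}}+O(n^{-k-1}),\qquad c(x)=\sum_{K\in\mathcal K(x)}\frac1{|\operatorname{Aut}K|}.$$

Let $\Lambda_m$ be the maximum of $\lambda(F)$ over subgraphs $F\subseteq G$ with at most $m$ vertices.

**Theorem 3 (outliers are local).** For every $H$ and $\varepsilon>0$ there are $c>0$ and $m_0$ such that, whenever $m_0\le m\le n/2$,
$$\mathbb P\big(\lambda^*>\max(\rho,\Lambda_m)+\varepsilon\big)\le(m/n)^{cm}.$$

Every lift satisfies $\lambda^*\ge\Lambda_m-\Delta m/n$, and also $\Lambda_m\ge\rho-\varepsilon$ for large $m$ (see §2). So for every $j$ and $\varepsilon$ there is a constant $m$ with
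$$\mathbb P(|\lambda^*-\Lambda_m|>\varepsilon)=O(n^{-j}).$$
The factor $1189248$ of [AG] thus becomes arbitrarily close to 1, with a witness whose size depends on the accuracy. Theorems 2 and 3 also give both consequences of the Friedman–Kohler conjecture listed above, in the permutation model, for every base graph, regular or not.

For simple graphs, the setting of [AG], the exponents can be made explicit.

**Corollary 4.** Let $H$ be simple with degrees at most $d$, where $d\ge3$. Let $\mu\ge\sqrt{d-1}$ and $\varepsilon>0$. For all $n$,
$$\mathbb P\Big(\lambda^*\ge\mu+\frac{d-1}{\mu}+\varepsilon\Big)\le C(d,\mu,\varepsilon)\,h\,n^{-\lfloor\mu(\mu+1)/2\rfloor}.$$
The exponent is exact for small $\varepsilon$ if $H$ is the complete graph on $d+1$ vertices and $\mu\le d-2$ is an integer.

In particular,
$$\mathbb P\big(\lambda^*\ge2\sqrt{d-1}+\varepsilon\big)\le C(d,\varepsilon)\,h\,n^{-k_d},\qquad k_d=\Big\lfloor\frac{d-1+\sqrt{d-1}}2\Big\rfloor .$$
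Three consequences for simple $d$-regular $H$ are immediate.

- Taking $\mu=3\sqrt d$ gives $\mathbb P(\lambda^*\ge4\sqrt d)\le n^{-4d}$ for large $n$. This improves both parameters of [AG].
- The base graph may grow: $\lambda^*\le2\sqrt{d-1}+\varepsilon$ with probability tending to one whenever $h=o(n^{k_d})$.
- For fixed $H$, Theorem 1 gives $\lambda^*\le2\sqrt{d-1}+n^{-k_d/(3k_d+3)}\log^2n$ with probability tending to one. The exponent exceeds $1/6$ for $d\ge4$ and tends to $1/3$ as $d$ grows.

Now let $H$ be $d$-regular with $d\ge3$. Say that $m$ *works for* $x\in(\rho,d]$ if
$$\mathbb P\big(\Lambda_m\ge(x+\rho)/2\ \big|\ \lambda^*\ge x\big)\to1\qquad(n\to\infty).$$
Question 4 of [AG] asks whether a single $m$ works for all $x$. Let $\tau=\max\{k:\rho_k=\rho\}$.

**Corollary 5.** For every $x_0\in(\rho,d]$, some $m$ works for all $x\in[x_0,d]$. A single $m$ works for all $x\in(\rho,d]$ if and only if only finitely many cores of rank $\tau+1$ have $\rho(K)>\rho$. This condition fails for the complete graph of degree $d=s^2+1$, for every integer $s\ge3$.

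Theorems 1–3 are proved below for all self-adjoint matrix-valued polynomials in random permutation matrices. They do not address whether a random lift is exactly Ramanujan with positive probability.

### 1.3 Method

We use [BC] as a black box. By concentration of measure, all but an exponentially small fraction of lifts are close to a lift with no outliers. Hence the small entries of an eigenvector cannot produce an outlier. Its large entries lie on small sets, which are either bounded or nearly trees. This gives Theorem 3 and then Theorem 2.

The resulting asymptotics force the first $k+1$ coefficients of a $1/n$ expansion to vanish. The polynomial method of [CGTV] then gives Theorem 1. This last bootstrap is modelled on the one used in [CGV] for Gaussian and Haar matrices.

## 2. Preliminaries

### Periodic operators

Fix integers $r,D\ge1$. For each walk $\gamma$ in $H$ of length between $0$ and $r$, fix a $D\times D$ matrix $a_\gamma$, with $a_{\gamma^{-1}}=a_\gamma^*$. For a cover $\pi:X\to H$, define a self-adjoint operator on $\ell^2(V(X);\mathbb C^D)$ by
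$$(T_Xf)(u)=\sum_{\gamma\text{ starting at }\pi(u)}a_\gamma f(u\gamma),$$
where $u\gamma$ is the endpoint of the lift of $\gamma$ at $u$. Let $M>0$ bound $\sum_{\gamma\text{ starting at }v}\|a_\gamma\|$ for all $v$. Then $\|T_X\|\le M$.

The adjacency operator is the case $r=D=1$, $M=\Delta$. When $H$ is a bouquet, $T_G$ is an arbitrary self-adjoint polynomial in permutation matrices.

In §§2–5 we work with a general $T$, and use the following notation:

- $\lambda^*$ is the norm of $T_G$ on the new subspace;
- $\rho(K)=\|T_{\widehat K}\|$, with $\rho_k$ as before and $\rho=\rho_0$;
- $\Lambda_m$ is the maximum of $|\langle f,T_Gf\rangle|$ over unit vectors supported on at most $m$ vertices.

Theorems 2 and 3 hold verbatim. Theorem 1 holds for $0<\varepsilon\le M$, with $Dh$ in place of $h$ and $L=2krM/\varepsilon$.

The theorem of [BC] (also proved in [CGTV]) concerns a fixed polynomial with matrix coefficients in independent uniform permutation matrices and their inverses. It says that the norm, after restriction to $\mathbf 1^\perp$, converges in probability to the norm in the regular representation of the free group. For $T_G$, the limit operator is $T$ on a disjoint union of universal covers of $H$. Hence
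$$\mathbb P(\lambda^*\le\rho+\varepsilon)\to1\quad\text{for every }\varepsilon>0.\tag{1}$$

### Covers

We use standard facts about graph covers [S]. If $K$ is a tree, then $\widehat K$ is the universal cover. Otherwise, repeatedly deleting leaves gives a core with the same rank and the same $\widehat K$. An embedding of $K$ in a cover $X$ extends to a map $\widehat K\to X$ over $H$.

If $K$ is a cycle, the universal cover is a $\mathbb Z$-cover of $\widehat K$. Pulling a finitely supported vector back to $N$ consecutive fundamental domains changes its Rayleigh quotient by $O(1/N)$. Thus $\rho_1=\rho$.

Two remarks in §1.2 are specific to the adjacency operator. First, the Schur test with the lifted Perron vector gives $\|A_X\|\le\lambda(H)$ for every cover $X$. Taking $K=H$ shows that $\rho_k=\lambda(H)$ for $k\ge\operatorname{rank}H$.

Second, take a finite subtree $B$ of the universal cover with $\lambda(B)\ge\rho-\varepsilon$. A covering map to a component of $G$ is injective on the closed walks at any given vertex. So the image of $B$ has largest eigenvalue at least $\lambda(B)$, and $\Lambda_m\ge\rho-\varepsilon$ for $m\ge|V(B)|$.

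### Locality

Let $\beta$ bound the number of vertices in a ball of radius $r$ in any cover of $H$. Write $\|f\|_\infty=\max_u|f(u)|$.

Suppose that covers $X,X'$ share a subgraph $F$, and that $f$ is supported on $V(F)$. Call $u\in V(F)$ *exposed* if some walk of length at most $r$ from $u$ in $X$ uses an edge outside $F$. At any other vertex of $F$, the values of $T_Xf$ and $T_{X'}f$ agree. So if at most $N$ vertices of $\operatorname{supp}f$ are exposed,
$$|\langle f,T_Xf\rangle-\langle f,T_{X'}f\rangle|\le2MN\|f\|_\infty^2.\tag{2}$$

For finitely supported $f$ on $X$, let $F(f)$ be the subgraph formed by all walks of length at most $r$ from $\operatorname{supp}f$. It has at most $\beta|\operatorname{supp}f|$ vertices. Call the restrictions $y$ of $f$ to the components of $F(f)$ the *pieces* of $f$. Each $F(y)$ is connected, and
$$\langle f,T_Xf\rangle=\sum_y\langle y,T_Xy\rangle,\qquad|\langle y,T_Xy\rangle|\le\rho(F(y))\|y\|^2.\tag{3}$$
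The inequality follows from (2) with $N=0$. In particular,
$$G\text{ has a connected subgraph }F\text{ with }|V(F)|\le\beta m\text{ and }\rho(F)\ge\Lambda_m.\tag{4}$$

Let $\Pi$ be the orthogonal projection onto the functions that are constant on fibres. It commutes with $T_G$. Together with Cauchy–Schwarz, this gives
$$|\langle f,T_Gf\rangle|\le\lambda^*\|f\|^2+M\|\Pi f\|^2,\qquad\|\Pi f\|^2\le\frac{|\operatorname{supp}f|}{n}\|f\|^2.\tag{5}$$
Hence $\lambda^*\ge\Lambda_m-Mm/n$.

### Subgraph counts

Let $K$ be a finite graph, not necessarily connected, with a locally injective map to $H$. Let $K_v$ and $K_e$ be its sets of vertices over $v$ and edges over $e$. For $n\ge|E(K)|$, the expected number of embeddings of $K$ in $G$ over $H$ is
$$N_K(n)=\frac{\prod_v(n)_{|K_v|}}{\prod_e(n)_{|K_e|}}=n^{|V(K)|-|E(K)|}\big(1+O(1/n)\big),\tag{6}$$
where $(n)_j$ is the falling factorial. There are finitely many $H$-graphs of any given size. So for fixed $m$ and $k$,
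$$\mathbb P(G\text{ has a connected subgraph of rank}>k\text{ on at most }m\text{ vertices})=O(n^{-k}).\tag{7}$$

## 3. Proof of Theorem 3

The first lemma is an application of Maurey's concentration inequality for permutations [M].

**Lemma 6.** For $\varepsilon,\alpha>0$ there is $c_1>0$ such that, for large $n$, the following holds with probability at least $1-e^{-c_1n}$. There is an $n$-lift $G'$ with $\lambda^*(G')\le\rho+\varepsilon$ whose permutations satisfy $\sigma'_e(i)=\sigma_e(i)$ for all but at most $\alpha n$ pairs $(e,i)$.

*Proof.* Let $Y$ be the least number of entries $\sigma_e(i)$ that must be changed to reach a lift with $\lambda^*\le\rho+\varepsilon$. Reveal the entries one at a time. The conditional laws given two possible values of the next entry are coupled by a transposition, which changes two entries. So the Doob martingale of $Y$ has increments at most 2.

By Azuma's inequality, each tail of $Y-\mathbb EY$ at distance $u$ has probability at most $\exp(-u^2/(8|E(H)|n))$. By (1), $\mathbb P(Y=0)\ge1/2$ for large $n$, so the lower tail gives $\mathbb EY=O(\sqrt n)$. The upper tail now gives the claim. ∎

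For such a $G'$, at most $2\beta\alpha n$ vertices are exposed with respect to the common subgraph of $G$ and $G'$.

**Lemma 7.** For $0<\eta\le1$ there is $\delta_0>0$ such that the following holds for all $m\ge1$. Except with probability at most $(m/n)^{\eta m/2}$, every set of $s$ vertices of $G$ with $m<s\le\delta_0n$ spans at most $(1+\eta)s$ edges.

*Proof.* Put $t=\lceil(1+\eta)s\rceil\le2s$. A set of $s$ vertices contains at most $\Delta s^2$ potential edges. If $\delta_0\le1/4$, any $t$ of them are all present with probability at most $(2/n)^t$. For small $\delta_0$, the probability of a violation of size $s$ is therefore at most
$$\Big(\frac{ehn}{s}\Big)^s\Big(\frac{2e\Delta s}{n}\Big)^t\le\Big[eh(2e\Delta)^2(s/n)^\eta\Big]^s\le2^{-s}(s/n)^{\eta s/2}.$$
Sum over $s$, using that $(s/n)^s$ decreases for $s\le n/e$. ∎

Next we separate the scales of a vector. A related restriction to bands of comparable entries is used in [AG].

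**Lemma 8.** Let $b\ge2$ be an integer, $\kappa=b^{b^2}$, and $t>0$. Every unit vector $f$ on $G$ has restrictions $f_0,f_1,\dots$ to disjoint vertex sets such that:

1. $f_0=f$ wherever $|f|<t$, and $\|f_0\|_\infty\le\kappa t$;
2. for $i\ge1$, the nonzero values of $|f_i|$ are at least $t$ and within a factor $\kappa$ of each other;
3. $\big|\langle f,T_Gf\rangle-\sum_i\langle f_i,T_Gf_i\rangle\big|\le4M/b$.

*Proof.* For $j\ge0$, let level $j$ be the set $\{u:b^jt\le|f(u)|<b^{j+1}t\}$. For some $a\in\{0,\dots,b^2-1\}$, the levels congruent to $a$ modulo $b^2$ carry squared norm at most $b^{-2}$. Setting $f$ to zero on them changes the quadratic form by at most $2M/b$.

Let $f_0$ be the restriction of $f$ to $\{|f|<b^at\}$. For $i\ge1$, let $f_i$ be its restriction to the levels strictly between $a+(i-1)b^2$ and $a+ib^2$. Properties 1 and 2 hold.

If $u$ and $v$ lie in the supports of different $f_i$, then $|f(u)|$ and $|f(v)|$ differ by a factor of at least $b$. Hence $|f(u)||f(v)|\le(|f(u)|^2+|f(v)|^2)/b$. The norms of the blocks in any row or column of $T_G$ sum to at most $M$, so the cross terms total at most $2M/b$. ∎

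*Proof of Theorem 3.* It suffices to prove the theorem with $4\varepsilon$ in place of $\varepsilon$. Choose constants in the following order:

- $b\ge2$ with $4M/b\le\varepsilon$, and $\kappa=b^{b^2}$;
- $\eta\in(0,1]$ and $m_0$ with $4M\beta\kappa^2(\eta\beta+1/m_0)\le\varepsilon$;
- $\delta>0$ with $M\delta\le\varepsilon$ and $\beta\delta\le\delta_0(\eta)$;
- $\alpha>0$ with $4M\beta\alpha\kappa^2/\delta\le\varepsilon$.

Suppose that the events of Lemmas 6 and 7 hold. Let $f$ be a unit new eigenvector with $|\langle f,T_Gf\rangle|=\lambda^*$. Apply Lemma 8 with $t=(\delta n)^{-1/2}$. At most $\delta n$ vertices have $|f|\ge t$.

*Small entries.* Since $\Pi f=0$, (5) gives $\|\Pi f_0\|^2=\|\Pi(f-f_0)\|^2\le\delta$. Applying (5) in $G'$ and then (2),
$$|\langle f_0,T_Gf_0\rangle|\le(\rho+\varepsilon)\|f_0\|^2+M\delta+2M\cdot2\beta\alpha n\cdot\frac{\kappa^2}{\delta n}\le(\rho+\varepsilon)\|f_0\|^2+2\varepsilon.$$

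*Large entries.* Let $y$ be a piece of some $f_i$ with $i\ge1$, and put $s=|\operatorname{supp}y|\le\delta n$. If $s\le m$, then $|\langle y,T_Gy\rangle|\le\Lambda_m\|y\|^2$.

If $s>m$, the connected graph $F(y)$ has more than $m$ and at most $\beta s\le\delta_0n$ vertices. By Lemma 7, a spanning tree of $F(y)$ omits at most $\eta\beta s+1\le(\eta\beta+1/m)s$ edges. So at most $2\beta(\eta\beta+1/m)s$ vertices of $\operatorname{supp}y$ are exposed with respect to this tree. The tree embeds in the universal cover, and $s\|y\|_\infty^2\le\kappa^2\|y\|^2$. By (2),
$$|\langle y,T_Gy\rangle|\le\big(\rho+4M\beta\kappa^2(\eta\beta+1/m)\big)\|y\|^2\le(\rho+\varepsilon)\|y\|^2.$$

Summing these bounds, using (3) and Lemma 8, gives $\lambda^*\le\max(\rho,\Lambda_m)+4\varepsilon$.

Finally, put $2c=\min(c_1,\eta/2)$. Since $m\log(n/m)\le n$, the failure probability is at most
$$e^{-c_1n}+(m/n)^{\eta m/2}\le2(m/n)^{2cm}.$$
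Enlarge $m_0$ so that $cm_0\ge1$ and Lemma 6 applies for $n\ge2m_0$. Since $m/n\le1/2$, the bound is then at most $(m/n)^{cm}$. ∎

## 4. Proof of Theorem 2

Deleting any edge of a core leaves components of strictly smaller rank. This is clear if the edge is not a bridge. If it is a bridge, both sides contain a cycle. In particular, a core that properly contains another core has larger rank.

The next lemma is a quantitative analogue of Friedman's finiteness lemma for tangles [F, Lemma 9.2].

**Lemma 9.** Every core $K$ of rank $k+1$ satisfies $\rho(K)\le\rho_k+2M\sqrt{\beta\Delta/|E(K)|}$.

*Proof.* Let $f$ be a finitely supported unit vector on $\widehat K$. For $e\in E(K)$, let $U_e$ be the set of vertices within distance $r$ of an endpoint of $e$. Each vertex lies in at most $\beta\Delta$ of these sets. So some $U_e$ carries squared norm at most $\beta\Delta/|E(K)|$.

Setting $f$ to zero on this $U_e$ changes the quadratic form by at most $2M\sqrt{\beta\Delta/|E(K)|}$. For every piece $y$ of the remaining vector, $F(y)$ avoids $e$ and so has rank at most $k$. Now apply (3). ∎

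Thus $\mathcal K(x)$ is finite for $x>\rho_k$. It is nonempty for $\rho_k<x<\rho_{k+1}$, by the definition of $\rho_{k+1}$. The $\Theta$ statement follows from the exact formula by monotonicity in $x$. We may therefore assume that no core of rank $k+1$ has $\rho(K)=x$.

By Lemma 9, we can choose $\varepsilon>0$ such that $x-\varepsilon>\rho_k$ and no core of rank $k+1$ has $\rho(K)\in[x-\varepsilon,x+\varepsilon]$.

Let $Z$ be the number of subgraphs of $G$ isomorphic to a member of $\mathcal K(x)$. By (6), $\mathbb EZ=c(x)n^{-k}+O(n^{-k-1})$.

The union of two distinct such subgraphs has $|E|-|V|\ge k+1$. Indeed, if they are disjoint, this quantity is $2k$. Otherwise the union is a core of rank at least $k+2$. There are finitely many possible unions, so (6) gives $\mathbb E[Z(Z-1)]=O(n^{-k-1})$. Hence
$$\mathbb P(Z\ge1)=c(x)n^{-k}+O(n^{-k-1}).\tag{8}$$

Fix $m$ so large that the failure probability in Theorem 3 is $O(n^{-k-1})$. For each $K\in\mathcal K(x)$, choose a finitely supported unit vector $f_K$ on $\widehat K$ with $|\langle f_K,T_{\widehat K}f_K\rangle|>x+\varepsilon$. Choose a finite connected subgraph $K^+\subseteq\widehat K$ containing $K$ and $F(f_K)$. Let $m'$ exceed $\beta m$ and every $|V(K^+)|$.

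By Theorem 3 and (7), with probability $1-O(n^{-k-1})$ both of the following hold:

- $\lambda^*\le\max(\rho,\Lambda_m)+\varepsilon$;
- every connected subgraph of $G$ on at most $m'$ vertices has rank at most $k+1$.

In view of (8), it remains to show that on this event, for large $n$, we have $\lambda^*\ge x$ if and only if $Z\ge1$.

Suppose that $\lambda^*\ge x$. Then $\Lambda_m\ge x-\varepsilon$. By (4), $G$ has a connected subgraph $F$ on at most $\beta m$ vertices with $\rho(F)\ge x-\varepsilon>\rho_k$. Its rank is exactly $k+1$. By the choice of $\varepsilon$, its core belongs to $\mathcal K(x)$.

Conversely, suppose that $G$ contains some $K\in\mathcal K(x)$. Extend the embedding to a map $\widehat K\to G$, and let $I$ be the image of $K^+$. The graph $I$ is connected, contains $K$, and has rank at most $k+1$. So $I$ is $K$ with trees attached, and it embeds in $\widehat K$.

The composite $K^+\to I\to\widehat K$ fixes $K$, so it is the inclusion, by uniqueness of path lifting. Thus $K^+$ embeds in $G$. By (2) with $N=0$, we get $\Lambda_{m'}>x+\varepsilon$. By (5), $\lambda^*\ge x+\varepsilon-Mm'/n\ge x$ for large $n$. ∎

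## 5. Proof of Theorem 1

**Lemma 10.** Fix $H$, $T$, $k\ge1$ and $\varepsilon>0$. The number $W$ of new eigenvalues of modulus greater than $\rho_k+\varepsilon$ satisfies $\mathbb EW=o(n^{1-k})$.

*Proof.* Theorem 3 with a large fixed $m$, together with (4) and (7), gives $\mathbb P(W>0)\le Bn^{-k}$ for some constant $B$.

Fix $\alpha>0$. On the event of Lemma 6, the matrix $T_G-T_{G'}$ has at most $2D\beta\alpha n$ nonzero rows. Both operators preserve the new subspace, so interlacing gives $W\le4D\beta\alpha n$. Therefore, for large $n$,
$$\mathbb EW\le4D\beta\alpha Bn^{1-k}+Dhn\,e^{-c_1n}.$$
Since $\alpha$ is arbitrary, the lemma follows. ∎

For a real function $p$ on $[-M,M]$, put
$$\Phi_n(p)=\frac1{Dhn}\,\mathbb E\operatorname{Tr}p(T_G|_{\rm new}),$$
so that $|\Phi_n(p)|\le\sup|p|$. Put $J(q)=rq\log(erq)$.

The next lemma is the master inequality of the polynomial method [CGTV, CGV], with constants independent of $H$. The rational expression in its proof is as in [LP]. We use two facts about a real polynomial $P$ of degree at most $J$, where $J\ge1$.

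- **Interpolation** [CGV, Proposition 3.1]. For $\delta=1/(24J)$ and an absolute constant $C$, we have $\max_{[0,\delta]}|P|\le C\sup_{n\ge12J}|P(1/n)|$, with $n$ ranging over integers.
- **Bernstein's growth lemma.** For $w\in\mathbb C$, we have $|P(w)|\le(|w|+|w^2-1|^{1/2})^J\max_{[-1,1]}|P|$.

**Lemma 11.** There is an absolute constant $C_0$ with the following property. Let $q\ge1$, and let $p$ be a real polynomial of degree at most $q$ with $|p|\le1$ on $[-M,M]$. Put $J=J(q)$. There are numbers $\nu_j(p)$, independent of $n$, with $|\nu_j(p)|\le C_0(48J^3)^j$, such that for all $n$ and $k$,
$$\Big|\Phi_n(p)-\sum_{j=0}^k\frac{\nu_j(p)}{n^{j}}\Big|\le C_0\Big(\frac{48J^3}{n}\Big)^{k+1}.$$

*Proof.* Put $Q=rq$. The trace $\operatorname{Tr}p(T_G)$ is a fixed linear combination of the numbers of closed lifts of closed walks in $H$ of length at most $Q$. Classify each closed lift by the subgraph it traverses. For $n\ge Q$, this writes $\mathbb E\operatorname{Tr}p(T_G)$ as a fixed linear combination of the quantities $N_K(n)$, over $H$-graphs $K$ with at most $Q$ edges.

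With $z=1/n$, formula (6) reads
$$\frac{N_K(n)}n=\frac{z^{\operatorname{rank}K}\prod_v\prod_{1\le j<|K_v|}(1-jz)}{\prod_e\prod_{1\le j<|K_e|}(1-jz)}.$$
The numerator has degree at most $\operatorname{rank}K+|V(K)|-1\le Q$. At most $Q/(j+1)$ edges $e$ have $|K_e|>j$, so the denominator divides
$$g(z)=\prod_{j=1}^{Q-1}(1-jz)^{\lfloor Q/(j+1)\rfloor},$$
which has degree at most $Q\log Q$. Removing the old eigenvalues subtracts $z\operatorname{Tr}p(T_H)/(Dh)$ from the normalized trace. Hence $\Phi_n(p)=P(1/n)/g(1/n)$ for $n\ge Q$, where $P$ is a real polynomial of degree at most $J$.

Since $0<g(1/n)\le1$, we have $|P(1/n)|\le1$ for $n\ge Q$. Interpolation gives $|P|\le C$ on $[0,\delta]$, where $\delta=1/(24J)$.

Let $R=1/(24J^3)$. For complex $|z|\le R$, the point $w=1-2z/\delta$ satisfies $|w-1|\le2/J^2$, so $|w|+|w^2-1|^{1/2}\le1+5/J$. Bernstein's lemma gives $|P(z)|\le e^5C$. On the same disc, $|g(z)|\ge1-Q^2R\ge1/2$. Thus $P/g$ is analytic there and bounded by $C_1=2e^5C$.

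Let $\nu_j(p)$ be the Taylor coefficients of $P/g$. Cauchy's estimate gives $|\nu_j(p)|\le C_1R^{-j}$. Put $u=1/(nR)$. If $u\le1/2$, then $n\ge Q$ and the remainder is at most $2C_1u^{k+1}$. If $u>1/2$, the bound $|\Phi_n(p)|\le1$ shows that the remainder is at most
$$1+C_1\sum_{j\le k}u^j\le(1+2C_1)(2u)^{k+1}.$$
Take $C_0=1+2C_1$. ∎

*Proof of Theorem 1.* We may assume that $\rho_k+\varepsilon\le M$, since otherwise the probability is zero. Put
$$\theta_1=\arccos\frac{\rho_k+\varepsilon}M,\qquad\omega=\frac{\varepsilon}{4M},\qquad s=6k+7,\qquad\ell=\frac s\omega.$$
Convolve the indicator of $\{\theta:\operatorname{dist}(\theta,\pi\mathbb Z)\le\theta_1+\omega\}$ with $s$ copies of the uniform density on $[-\omega/s,\omega/s]$. Write the resulting even periodic function as $\psi(M\cos\theta)$.

Then $0\le\psi\le1$, and $\psi(x)=1$ for $|x|\ge\rho_k+\varepsilon$. Since $|\arccos'|\ge1$, we also have $\psi(x)=0$ for $|x|\le\rho_k+\varepsilon/2$.

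Expand $\psi(M\cos\theta)=\sum_{q\ge0}c_q\cos q\theta$. Each convolution multiplies the $q$th coefficient by $\sin(q/\ell)/(q/\ell)$, so
$$|c_q|\le\frac2q\min(1,\ell/q)^s\qquad(q\ge1).$$
We have $J(q)\le J(\ell)\,q/\ell$ for $q\le\ell$, and $J(q)\le J(\ell)(q/\ell)^2$ for $q>\ell$. Therefore
$$\sum_{q\ge1}|c_q|J(q)^{3k+3}\le2J(\ell)^{3k+3}\Big(\sum_{q\le\ell}\frac1\ell+\sum_{q>\ell}\frac{\ell}{q^2}\Big)\le6J(\ell)^{3k+3}.$$

As a function of $x=M\cos\theta$, the term $\cos q\theta$ is a Chebyshev polynomial of degree $q$, bounded by 1. Apply Lemma 11 to each term with $q\ge1$ and sum. The constant term has no remainder, because $\Phi_n(1)=1-1/n$ and $k\ge1$. We obtain numbers $\nu_0,\dots,\nu_k$, independent of $n$, such that for **every** $n$,
$$\Big|\Phi_n(\psi)-\sum_{j=0}^k\frac{\nu_j}{n^{j}}\Big|\le6C_0\Big(\frac{48J(\ell)^3}{n}\Big)^{k+1}.\tag{9}$$

Keep $H$, $T$ and $\psi$ fixed and let $n\to\infty$. Lemma 10, applied with $\varepsilon/2$, gives $\Phi_n(\psi)=o(n^{-k})$. By (9), this forces $\nu_0=\dots=\nu_k=0$.

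Returning to (9) at an arbitrary $n$,
$$\mathbb P(\lambda^*\ge\rho_k+\varepsilon)\le Dhn\,\Phi_n(\psi)\le6C_0\,Dh\,n^{-k}\big(48J(\ell)^3\big)^{k+1}.$$
Finally, $r\ell\le26L$ and $L\ge2$, so $J(\ell)$ is at most an absolute constant times $L\log L$. ∎

## 6. Proof of Corollary 4

We return to the adjacency operator. Put $x_\mu=\mu+(d-1)/\mu$ and $k=\lfloor\mu(\mu+1)/2\rfloor\ge1$.

**Upper bound.** By Theorem 1, it suffices to show that $\rho_k\le x_\mu$. The universal cover has norm at most $2\sqrt{d-1}\le x_\mu$. So consider a core $K$ of rank at most $k$. It is simple because $H$ is.

The row sum of $A_K^2-A_K$ at $v$ is
$$\sum_{u\sim v}(\deg_Ku-1)=\deg_Kv+\sum_{u\sim v}(\deg_Ku-2)\le2+\sum_{u\in V(K)}(\deg_Ku-2)=2\operatorname{rank}K.$$
Pairing with the Perron vector gives $\lambda(K)(\lambda(K)-1)\le2k\le\mu(\mu+1)$. Hence $\lambda(K)\le\mu+1$. This is a case of the bound in [HSF].

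Let $f\in\ell^2(\widehat K)$ be real. On each edge $uv$ outside $K$, with $v$ the endpoint farther from $K$, use $2f(u)f(v)\le f(u)^2/\mu+\mu f(v)^2$. A vertex outside $K$ receives total coefficient at most $x_\mu$. A vertex $u$ of $K$ receives at most $(d-\deg_Ku)/\mu$. Consequently
$$x_\mu\|f\|^2-\langle f,A_{\widehat K}f\rangle\ge\mu^{-1}B_\mu(f),\tag{10}$$
where $B_\mu$ is the quadratic form of the Ihara–Bass matrix:
$$B_\mu(f)=(\mu^2-1)\sum_{u\in V(K)}f(u)^2+\sum_{uv\in E(K)}\big(f(u)^2+f(v)^2-2\mu f(u)f(v)\big).$$
Since $f(u)^2+f(v)^2\ge2f(u)f(v)$,
$$B_\mu(f)\ge(\mu-1)\big(\mu+1-\lambda(K)\big)\sum_{u\in V(K)}f(u)^2\ge0.$$
Thus $\rho(K)\le x_\mu$.

**Sharpness.** Let $H$ be the complete graph on $d+1$ vertices, and let $\mu$ be an integer. Let $Y_j$ be a clique on $\mu+2$ vertices together with a new path of length $2j$ joining two of them. Its rank is $k+1$. (Adding a long path to a critical graph is a device also noted in [FK, V].) We claim that
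$$\rho(Y_j)>x_\mu\quad\text{for every locally injective map }Y_j\to H.\tag{11}$$

Put $f=1$ on the clique and $f=\mu^{-\min(i,2j-i)}$ at the $i$th vertex of the path. The vertices and edges of the clique contribute a total of $0$ to $B_\mu(f)$. A path edge whose smaller end value is $y$ contributes $-(\mu^2-1)y^2$. Each inner vertex is the smaller end of one edge, except the midpoint, which is the smaller end of two. So
$$B_\mu(f)=-(\mu^2-1)\mu^{-2j}<0.$$

By continuity, $B_{\mu'}(f)<0$ for some $\mu'>\mu$. Extend $f$ to $\widehat{Y_j}$ by dividing by $\mu'$ at each step away from $Y_j$. The extension is in $\ell^2$ because $\mu'^2>d-1$, and it gives equality in (10) for $\mu'$. Thus $\rho(Y_j)>x_{\mu'}>x_\mu$, which proves (11).

If $\mu\le d-2$, then $Y_1$ is a subgraph of $H$. Hence $\rho_k\le x_\mu<\rho_{k+1}$, and Theorem 2 gives $\mathbb P(\lambda^*\ge x_\mu+\varepsilon)=\Theta(n^{-k})$ for small $\varepsilon$. ∎

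## 7. Proof of Corollary 5

If every $\sigma_e$ fixes $1$, then $G$ has a component isomorphic to $H$, and $\lambda^*=d$. So $\mathbb P(\lambda^*\ge x)\ge n^{-|E(H)|}$ for all $x\le d$.

Apply Theorem 3 with $\varepsilon=(x_0-\rho)/2$ and a fixed $m\ge m_0$ with $cm>|E(H)|$. Let $x\in[x_0,d]$. Conditionally on $\lambda^*\ge x$, with probability tending to one,
$$\max(\rho,\Lambda_m)\ge x-\varepsilon\ge(x+\rho)/2>\rho.$$
This proves the first assertion.

Let $\mathcal K$ be the set of isomorphism classes of cores of rank $\tau+1$ with $\rho(K)>\rho$. It is nonempty because $\rho_{\tau+1}>\rho$.

Suppose that $\mathcal K$ is finite. Choose $x_0$ strictly between $\rho$ and $\min_{K\in\mathcal K}\rho(K)$. For $\rho<x\le x_0$ we have $c(x)=c(x_0)$, so Theorem 2 gives $\mathbb P(\lambda^*\ge x_0\mid\lambda^*\ge x)\to1$. Hence an $m$ that works on $[x_0,d]$ works for every $x\in(\rho,d]$.

Suppose that $\mathcal K$ is infinite. By uniqueness of path lifting, $\operatorname{Aut}K$ acts freely on the vertices of degree at least 3. For $K\in\mathcal K$ there are between $1$ and $2\tau$ such vertices, so $|\operatorname{Aut}K|\le2\tau$. Therefore $c(x)\to\infty$ as $x\downarrow\rho$.

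For any fixed $m$, (4) and (7) give $\mathbb P(\Lambda_m>\rho)\le C_mn^{-\tau}$, where $C_m$ does not depend on $x$. Choose $x\in(\rho,\rho_{\tau+1})$, different from every $\rho(K)$, with $c(x)>2C_m$. Theorem 2 gives
$$\limsup_{n\to\infty}\mathbb P\big(\Lambda_m\ge(x+\rho)/2\ \big|\ \lambda^*\ge x\big)\le\frac{C_m}{c(x)}<\frac12.$$
So $m$ does not work for this $x$.

Finally, let $H$ be the complete graph of degree $d=s^2+1$ with $s\ge3$. Taking $\mu=s$ in §6 shows that $\tau=s(s+1)/2$. At least three vertices of $H$ lie outside a given clique on $s+2$ vertices. Sending the inner vertices of the path cyclically to three such vertices gives a locally injective map $Y_j\to H$ for every $j$. By (11), all these cores belong to $\mathcal K$, so $\mathcal K$ is infinite. ∎
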